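\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\FPpoly}{\mathsf{FP}/\mathrm{poly}}
\newcommand{\SIZE}{\mathsf{SIZE}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tab}{tab}

\title{On Boolean Complexity and Algebraic Natural Proofs}
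\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the recent lower bounds for general algebraic circuits either carry over to Boolean circuits or yield cryptographic hitting set generators.
For each $\eps>0$ we describe an explicit generator of seed length $n^\eps$, each of whose $n$ outputs has a circuit of size $n^\eps$.
We prove that this generator hits every nonzero polynomial of polynomial size and degree, or else $\sharpP \not\subseteq \FPpoly$ and $\mathsf{P} \not\subseteq \SIZE(n^c)$ for every $c$.
We also prove that an algebraically natural proof of an $N^\eps$ lower bound for univariate polynomials of degree $N$ would imply that the permanent has no Boolean formulas of polynomial size.
Both results come from one transfer theorem: if the value tables of small circuits satisfy an efficient equation, then bit operations give at most a polynomial speedup in evaluating integer polynomials.
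\end{abstract}

\section{Introduction}

A hitting set generator for a class of circuits is a polynomial map on which no nonzero polynomial from the class vanishes identically.
Generators are the standard route to derandomizing polynomial identity testing (PIT).
Andrews \cite{And22} showed that lower bounds for matrix multiplication give a generator for general circuits.
His result is a win-win statement: either the exponent $\omega$ of matrix multiplication is $2$, or a quadratic map with seed length $n^{1-\eps}$ hits all circuits of size $n^{1+\delta}$.

Much stronger lower bounds have since appeared.
OpenAI \cite{OAI26c} announced that $\omega = 9/4$, and the works \cite{Cla26,OAI26b} proved that the permanent requires circuits of superpolynomial size.
With the generator of Kabanets and Impagliazzo \cite{KI04}, this gives subexponential-time PIT for low-degree circuits in characteristic zero (see Goel \cite{Goe26}).

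These advances do not directly answer two questions.
The first is whether there are \emph{cryptographic} generators, meaning generators of one fixed polynomial complexity that hit circuits of every polynomial size and degree.
The Kabanets--Impagliazzo generator evaluates the hard polynomial, so it is more complex than the circuits it hits.
The question underlies the proposed algebraic analogue \cite{FSV18,GKSS17} of the natural proofs barrier \cite{RR97}, which asks whether the coefficient vectors of small circuits form a hitting set.
Cryptographic generators are known for constant-depth circuits \cite{AF22,And25}.
For general circuits, Kumar, Ramya, Saptharishi, and Tengse \cite{KRST22} showed that exponential hardness of the permanent rules out efficient equations for $\VNP$, and Chatterjee and Tengse \cite{CT23} derived lower bounds from cryptographic generators.
We know of no derivation of such generators, with polynomial stretch and polynomial degree, from $\VP \neq \VNP$.

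The second question is whether algebraic lower bounds say anything about Boolean circuits.
A Boolean circuit that evaluates a polynomial may inspect the bits of its input.
Koiran and Perifel \cite{KP11} studied whether this ability can give a superpolynomial advantage, and gave evidence that the question is difficult.

We prove that these two questions cannot both have a negative outcome.
If the algebraic lower bounds fail for Boolean circuits, then that failure supplies a cryptographic generator.

\subsection{Our Results}

We work over $\C$.
The \emph{table} of a polynomial in $\lambda$ variables is the list of its $n=2^\lambda$ values on $\{0,1\}^\lambda$.
Our generator $\mathcal{G}_\eps$ outputs the table of a generic circuit with $n^{\eps/3}$ product gates.
Its seed length, and the circuit size of each of its outputs, are at most $n^\eps$ for large $n$.

\begin{theorem*}[see Corollary~\ref{cor:winwin}]
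At least one of the following holds.
\begin{enumerate}
\item For every $\eps \in (0,1)$, the generator $\mathcal{G}_\eps$ hits $\VP$.
\item $\sharpP \not\subseteq \FPpoly$, and $\mathsf{P} \not\subseteq \SIZE(n^c)$ for every constant $c$.
\end{enumerate}
\end{theorem*}

The first alternative cannot hold merely for reasons of degree, because $\mathcal{G}_\eps$ satisfies nonzero multilinear equations (Remark~\ref{rem:equations}).
It asserts that all low-degree equations of $\mathcal{G}_\eps$ are hard to compute.

The theorem rests on a statement that involves no lower bounds.
If $\mathcal{G}_\eps$ has efficient equations at all large lengths, then the algebraic complexity of \emph{every} low-degree integer polynomial is at most polynomial in its Boolean complexity (Corollary~\ref{cor:transfer}).
Efficient equations would therefore settle the question of \cite{KP11} for such polynomials and circuits over $\C$.

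The degree of $\mathcal{G}_\eps$ is subexponential.
If we replace Boolean circuits by Boolean formulas, we obtain a generator of polynomial degree, as well as a barrier stated in terms of coefficient vectors.

\begin{theorem*}[see Corollary~\ref{cor:formulas}]
Either the permanent of $0/1$ matrices has no Boolean formulas of polynomial size, or both of the following hold for every $\eps>0$.
\begin{enumerate}
\item Some generator of seed length $n^\eps$, with outputs of size and degree at most $n^\eps$, hits $\VP$.
\item The coefficient vectors of univariate polynomials of degree less than $N$ and circuit size at most $N^\eps$ hit $\VP$.
\end{enumerate}
\end{theorem*}

The regime in the second item is an important one: explicit $N^{\Omega(1)}$ lower bounds in a constant number of variables give hitting sets of polynomial size \cite{GKSS22}.

Natural proofs barriers are usually argued from the \emph{hardness} of Boolean problems.
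Our results show that the algebraic barrier also follows from their \emph{easiness}, so refuting it would prove long-open Boolean lower bounds.
We stress that we do not establish either alternative on its own, and we expect both to be true.
An unconditional cryptographic generator for $\VP$ with these parameters remains open.

\subsection{Our Techniques}

Let $f$ be an integer polynomial that is hard for algebraic circuits and easy for Boolean circuits.
Let $\mathcal{K}_f$ be the Kabanets--Impagliazzo generator built from $f$.
The map $\mathcal{K}_f$ is hard to compute, but its whole image is not needed.
If $P$ has low degree and $P \circ \mathcal{K}_f \neq 0$, then $P(\mathcal{K}_f(y)) \neq 0$ for some \emph{integer} seed $y$ with short entries.

On such seeds, the Boolean circuit for $f$ computes $\mathcal{K}_f$.
We arithmetize this circuit and treat the bits of $y$ as the new seed.
Away from the Boolean cube, the resulting map has no relation to $\mathcal{K}_f$.
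Its image nevertheless contains so many points of the image of $\mathcal{K}_f$ that each of its low-degree equations is also an equation of $\mathcal{K}_f$, and is therefore hard.
As in \cite{And22,AF22}, one lower bound is lifted to the equations of a simple map.
Those works lift by degenerating within a determinantal ideal, whereas we lift through the integer points.

This argument controls tables of values.
Coefficient vectors need one more step, because arithmetization raises the degree, so that a table accounts for only a small fraction of the coefficients.
We filter the space of univariate polynomials by divisibility and use a separate table for each layer of the filtration.

\section{Preliminaries}

Logarithms are to base two.
We write $\C[x]_{<N}$ for the space of univariate polynomials of degree less than $N$, and we identify its elements with their coefficient vectors.

\subsection{Algebraic Circuits and Hitting Sets}

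Circuits have addition and multiplication gates of fan-in two and may use arbitrary complex constants.
Size is the number of gates, and $L(f)$ is the least size of a circuit for $f$.
See \cite{SY10} for background.

\begin{definition}
A \emph{test of complexity $s$} is a nonzero polynomial $P$ with $L(P) \le s$ and $\deg P \le s$.
A set $\mathcal{H}\subseteq \C^n$ \emph{hits} $P$ if $P$ is nonzero at some point of $\mathcal{H}$.
A family of sets $\mathcal{H}_n \subseteq \C^n$ \emph{hits $\VP$} if, for every $c$ and all sufficiently large $n$, the set $\mathcal{H}_n$ hits every $n$-variate test of complexity $n^c$.
A family of polynomial maps hits $\VP$ if its images do.
\end{definition}

We construct generators only when $n$ is a power of two.
Other lengths are obtained by discarding coordinates.
We will use Kaltofen's factor theorem in the following form.

\begin{theorem}[\cite{Kal89}]\label{thm:kaltofen}
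Let $R$ be a nonzero polynomial whose circuit size, degree, and number of variables are at most $t$, where $t \ge 2$.
Then every factor of $R$ has a circuit of size $t^{O(1)}$.
\end{theorem}

\subsection{Boolean Complexity of Polynomials}

Call $f \in \Z[y_0,\ldots,y_{m-1}]$ \emph{admissible} if $m \ge 2$ and $\deg f \le m$.
Any integer polynomial becomes admissible after unused variables are added.
We evaluate $f$ on the grid $\{0,\ldots,2^m-1\}^m$, whose points are described by $m^2$ bits.

\begin{definition}
Let $f$ be admissible.
\begin{enumerate}
\item $B(f)$ is the least $\tau \ge m^2$ such that a Boolean circuit of size at most $\tau$ maps the bits of each grid point $y$ to the two's complement representation of $f(y)$. Each output bit counts toward the size.
\item $A(f)$ is the least $\tau \ge m^2$ for which there is a polynomial $\tilde f$ in $m^2$ variables, of circuit size and degree at most $\tau$, that takes the value $f(y)$ on the bits of each grid point $y$.
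\end{enumerate}
\end{definition}

To \emph{arithmetize} a Boolean circuit, replace $\neg u$ by $1-u$, replace $u \wedge v$ by $uv$, and replace $u\vee v$ by $1-(1-u)(1-v)$.
An integer is a fixed linear combination of its bits.
Hence there is a polynomial $\tilde f$ of size $O(B(f))$, possibly of large degree, that takes the value $f(y)$ on the bits of $y$.
A Boolean formula of size $t$ arithmetizes to a polynomial of size $O(t)$ and degree at most $t$.

\begin{definition}
A \emph{separating family} is a sequence of admissible polynomials $f_m$ in $m$ variables with $B(f_m) \le m^{O(1)}$ and $\log L(f_m)/\log m \to \infty$.
It is \emph{strongly separating} if also $A(f_m) \le m^{O(1)}$.
\end{definition}

\subsection{Lower Bounds for Algebraic Circuits}

We need only the following qualitative form of the lower bound for the permanent.

\begin{theorem}[{\cite[Theorem 1.1]{OAI26b}; see also \cite{Cla26}}]\label{thm:per}
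For every $c$ and all sufficiently large $k$, we have $L(\per_k) \ge k^c$.
\end{theorem}

For our conclusion about $\mathsf{P}$, we also need hard polynomials of constant degree.
These come from OpenAI's Euclidean pricing theorem \cite{OAI26a}, which we quote from the statement in Raz's paper.
A \emph{placed tensor} is a tensor together with a point of $\R^D$ for each of its factors.
A \emph{wire of dimension $q$} is a $q \times q$ identity matrix, viewed as a tensor with two factors.

\begin{theorem}[{\cite{OAI26a}; see \cite[Theorem 2]{Raz26}}]\label{thm:price}
For each $D$ there is a function $H$ from placed tensors to $\R_{\ge 0}\cup\{-\infty\}$ with the following properties.
\begin{enumerate}
\item $H(T \otimes U) = H(T) + H(U)$.
\item Applying a linear map to the tensor product of the factors at one point does not increase $H$. Factors of dimension one may be dropped.
\item A wire of dimension $q$ between points $u$ and $v$ has price $\|u-v\| \log q$.
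\item If $T_1,\ldots,T_t$ have the same format and placement, then $H(\sum_j T_j) \le \max_j H(T_j) + \delta \log t$, where $\delta$ depends only on the set of occupied points.
\end{enumerate}
\end{theorem}

Let $(V,E)$ be the $r$-dimensional hypercube graph, and let $E(v)$ be the set of edges at $v$.
Define
\[
T_{r,q} = \sum_{\phi : E \to \{1,\ldots,q\}} \ \prod_{v \in V} y_{v,\phi|_{E(v)}}.
\]
This polynomial has degree $2^r$ and $2^r q^r$ variables.
The next lemma is an instance of OpenAI's method, in the form used in \cite[Section 5]{Raz26}.
We claim no novelty for it and include the proof for completeness.

\begin{lemma}\label{lem:cube}
For fixed $r \ge 2$, we have $L(T_{r,q}) \ge \Omega_r\big(q^{\sqrt{2^r/12}}\big)$.
\end{lemma}

\begin{proof}
Put $k=2^r$, $T = T_{r,q}$, and $s = L(T)$.
There is a homogeneous circuit for $T$ of size $\rho = O(k^2 s)$.
As long as its output is nonzero, some gate computes a nonzero polynomial of degree between $k/3$ and $2k/3$.
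Replacing that gate by zero changes the output by a multiple of this polynomial.
Repeating the step gives $T = \sum_{j \le \rho} g_j h_j$, with $g_j,h_j$ homogeneous and $k/3 \le \deg g_j \le 2k/3$.

Now keep only the monomials that use exactly one variable of each vertex.
We obtain $T = \sum_J T_J$, where $J$ ranges over subsets of $V$ with $k/3 \le |J| \le 2k/3$, and $T_J$ has rank at most $\rho$ across the partition $(J, V\setminus J)$.

The variables of a vertex span a tensor product of $r$ copies of $\C^q$, one for each incident half-edge.
In this view $T$ is a product of wires, one per edge.
Let $\{u_e\}$ be an orthonormal basis of $\R^E$, and place the two halves of $e$ at $u_e$ and $-u_e$.
Then $H(T) = 2|E|\log q = kr \log q$.

Fix $J$.
Let $t = r|J|$ be the number of half-edges at $J$, and let $b$ be the number of edges leaving $J$.
The edge-isoperimetric inequality for the cube gives $b \ge k/3$.
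The positions of these $t$ half-edges sum to a vector $w$ with $\|w\|^2 = b$.
Put $z = w/t$.
Join the half-edges at $J$ to $z$, and all other half-edges to $0$, by wires of dimension $q$.
Join $z$ to $0$ by a wire of dimension $\rho$.
Linear maps at $z$ and $0$ turn this product of wires into $T_J$.

For a unit vector $p$ we have $\|p-z\| \le (1+\|p-z\|^2)/2 = 1 - \langle p,z\rangle + \|z\|^2/2$.
Summing over the half-edges at $J$ gives
\[
H(T_J) \le \Big(kr - \frac{b}{2t}\Big)\log q + \frac{\sqrt b}{t}\log \rho .
\]
By the last part of Theorem~\ref{thm:price}, some $J$ satisfies $H(T_J) \ge kr\log q - O_r(1)$.
For this $J$ we get $\log \rho \ge \frac12\sqrt{b}\,\log q - O_r(1)$, which proves the lemma.
\end{proof}

\section{Lifting Algebraic Lower Bounds to Tables of Small Circuits}\label{sec:lift}

In this section, we show that a polynomial with $L(f)$ much larger than $B(f)$ makes the tables of small circuits a hitting set.
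Throughout, $f$ is an admissible polynomial in $m$ variables, $\lambda\ge 1$, and $n = 2^\lambda$.
The coordinates of $\C^n$ are indexed by $a = (a_0,\ldots,a_{\lambda-1}) \in \{0,1\}^\lambda$, and $\tab(g) = (g(a))_a$ is the table of a $\lambda$-variate polynomial $g$.

We start from the generator of \cite{KI04}, with the polynomial design of Nisan and Wigderson \cite{NW94}.

\begin{construction}\label{cons:ki}
Choose a prime $q$ with $m \le q \le 2m$, and put $h = \lfloor \log q\rfloor$.
For $a \in \{0,1\}^\lambda$, let
\[
p_a(X) = \sum_{k<\lambda} a_k \, 2^{k \bmod h} \, X^{\lfloor k/h\rfloor} \in \F_q[X].
\]
The seed consists of variables $y_{e,v}$ for $0 \le e < m$ and $v \in \F_q$.
The outputs are
\[
\mathcal{K}_f(y)_a = f\big(y_{0,p_a(0)}, \ldots, y_{m-1,p_a(m-1)}\big).
\]
\end{construction}

Each coefficient of $p_a$ encodes a block of at most $h$ bits, and $2^h \le q$.
The $p_a$ are therefore distinct polynomials of degree less than $\lambda/h$.
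It follows that two different outputs share fewer than $\lambda/h$ variables.

The next lemma is the argument of \cite{KI04}, with attention to the size of the seed.

\begin{lemma}\label{lem:seed}
There is an absolute constant $c_0$ with the following property.
If $P$ is an $n$-variate test of complexity $s$ and $L(f) > (smn)^{c_0}$, then $P(\mathcal{K}_f(y)) \neq 0$ for some seed $y$ with all entries in $\{0,\ldots,2^m-1\}$.
\end{lemma}

\begin{proof}
Suppose first that $P \circ \mathcal{K}_f$ is the zero polynomial.
Substitute the outputs of $\mathcal{K}_f$ into $P$ one at a time.
Let $a$ be the first coordinate whose substitution produces zero, and let $z$ be the corresponding variable of $P$.
Just before this step the polynomial is nonzero.
Assign constants to all of its variables except $z$ and the $m$ variables of $\mathcal{K}_f(y)_a$, keeping it nonzero.
This gives $R(y,z) \neq 0$ with $R(y,f(y)) = 0$, so $z - f(y)$ divides $R$.

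After the assignment, each previously substituted output has fewer than $\lambda/h$ variables and degree at most $m$.
Since $m+1 \le 2^{h+1} \le 2^{2h}$, there are at most $(m+1)^{\lambda/h} \le n^2$ monomials of this kind, so each such output has a circuit of size $O(n^2)$.
Thus $L(R) \le s + O(n^3)$ and $\deg R \le sm$.
Theorem~\ref{thm:kaltofen} gives $L(f) \le (smn)^{O(1)}$, a contradiction when $c_0$ is large.

So $P \circ \mathcal{K}_f$ is a nonzero polynomial of degree at most $sm$.
There are at most $4^m$ monomials of degree at most $m$ in $m$ variables, so $L(f) \le O(4^m)$.
For large $c_0$, the hypothesis on $L(f)$ therefore forces $2^m > sm$.
A nonzero polynomial of degree less than $2^m$ cannot vanish on a grid of side $2^m$.
\end{proof}

We now replace the hard map $\mathcal{K}_f$ by small circuits that agree with it on integer seeds.

\begin{lemma}\label{lem:table}
Let $y$ be a seed with entries in $\{0,\ldots,2^m-1\}$.
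\begin{enumerate}
\item $\mathcal{K}_f(y) = \tab(g)$ for some $g$ with $L(g) \le O(\lambda B(f)^2)$.
\item $\mathcal{K}_f(y) = \tab(g)$ for some $g$ with $L(g) \le O(\lambda A(f)^2)$ and $\deg g \le \lambda A(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0 \le e,j < m$, and let $\xi$ be a primitive $q$-th root of unity.
The $j$-th bit of $y_{e,v}$ is a function of $v \in \F_q$, so it has a Fourier expansion $\sum_{u \in \F_q} \gamma_u \xi^{uv}$.
We can write $p_a(e) = \sum_k \mu_k a_k$, where the $\mu_k \in \F_q$ do not depend on $a$.
Consider the multilinear polynomial
\[
\beta_{e,j}(a) = \sum_{u \in \F_q} \gamma_u \prod_{k<\lambda} \big(1 + (\xi^{u\mu_k}-1)\,a_k\big).
\]
It has size $O(m\lambda)$, and for $a \in \{0,1\}^\lambda$ it equals the $j$-th bit of $y_{e,p_a(e)}$.

Let $\tilde f$ be any polynomial that computes $f$ from the bits of a grid point.
Substitute $\beta_{e,j}$ for the $j$-th bit of the $e$-th input, and call the result $g$.
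Then $\tab(g) = \mathcal{K}_f(y)$, and
\[
L(g) \le L(\tilde f) + O(m^3\lambda), \qquad \deg g \le \lambda \deg \tilde f.
\]
For the first claim, obtain $\tilde f$ by arithmetizing a Boolean circuit.
For the second, use the polynomial in the definition of $A(f)$.
The size bounds follow because $A(f)$ and $B(f)$ are at least $m^2$.
\end{proof}

Together, Lemmas~\ref{lem:seed} and~\ref{lem:table} prove our transfer theorem.

\begin{theorem}\label{thm:lift}
Let $P$ be an $n$-variate test of complexity $s$, and let $f$ be an admissible polynomial in $m$ variables with $L(f) > (smn)^{c_0}$.
Then $P(\tab(g)) \neq 0$ for some $g$ of size $O(\lambda B(f)^2)$.
The same holds for some $g$ of size $O(\lambda A(f)^2)$ and degree at most $\lambda A(f)$.
\end{theorem}

\section{Constructing a Cryptographic Generator}\label{sec:gen}

By Theorem~\ref{thm:lift}, it suffices for a generator to contain the tables of all small circuits in its image.
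In particular, it need not depend on $f$ or on a Boolean circuit for $f$.

\begin{construction}
Let $\eps\in(0,1)$, $n = 2^\lambda$, and $\sigma = \lfloor n^{\eps/3}\rfloor$.
For $j = 1,\ldots,\sigma$, let $g_j$ be the product of two linear combinations of $1,a_0,\ldots,a_{\lambda-1},g_1,\ldots,g_{j-1}$.
Let $g_\theta$ be a linear combination of $1$, the $a_k$, and all the $g_j$.
Every coefficient in these combinations is a separate seed variable, and $\theta$ is the vector of these variables.
Define $\mathcal{G}_\eps(\theta) = \tab(g_\theta)$.
\end{construction}

The seed length, and the circuit size of each output, are $O(\sigma(\sigma+\lambda))$.
This is at most $n^\eps$ for large $n$.
Every polynomial with $L(g) \le \sigma$ equals $g_\theta$ for some $\theta$.

\begin{remark}\label{rem:equations}
Each output of $\mathcal{G}_\eps$ has degree at most $2^{\sigma+1}$.
For large $n$, the $2^n$ products of subsets of the outputs therefore lie in a space of dimension at most $(n2^{\sigma+1}+1)^{O(\sigma^2)} = 2^{O(n^\eps)}$.
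They are linearly dependent, so some nonzero multilinear polynomial vanishes on the image of $\mathcal{G}_\eps$.
This distinguishes $\mathcal{G}_\eps$ from maps such as the Kronecker substitution, which have no low-degree equations.
\end{remark}

\begin{theorem}\label{thm:hsg}
If a separating family exists, then $\mathcal{G}_\eps$ hits $\VP$ for every $\eps \in (0,1)$.
\end{theorem}

\begin{proof}
Let $(f_m)$ be a separating family, with $B(f_m) \le m^b$ for large $m$.
Put $m = \lfloor n^{\eps/(7b)}\rfloor$.
Then $\lambda B(f_m)^2 = o(n^{\eps/3})$.
For each fixed $c$ and all large $n$, we have $L(f_m) > (n^c m n)^{c_0}$.
By Theorem~\ref{thm:lift}, every test of complexity $n^c$ is nonzero on the table of some circuit of size at most $\sigma$.
This table lies in the image of $\mathcal{G}_\eps$.
\end{proof}

Read in the other direction, the argument turns Boolean circuits into algebraic circuits.

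\begin{corollary}\label{cor:transfer}
Suppose there are $\eps\in(0,1)$ and $c$ such that, for all large $n=2^\lambda$, some test of complexity $n^c$ vanishes on the image of $\mathcal{G}_\eps$.
Then there is a constant $C$ such that $L(f) \le B(f)^C$ for every admissible $f$.
\end{corollary}

\begin{proof}
Choose a power of two $n = \Theta(B(f)^{7/\eps})$, large enough that the test exists and that the size bound $O(\lambda B(f)^2)$ of Theorem~\ref{thm:lift} is at most $\sigma$.
The conclusion of that theorem fails, so $L(f) \le (n^{c+1} m)^{c_0}$.
Since $m \le B(f)$, the claim follows.
\end{proof}

It remains to show that Boolean upper bounds produce separating families.
This is where the algebraic lower bounds enter.
We write $\SIZE(n^c)$ for the class of languages with Boolean circuits of size $O(n^c)$.

\begin{lemma}\label{lem:families}
\leavevmode
\begin{enumerate}
\item If $\sharpP \subseteq \FPpoly$, then a separating family exists.
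\item If $\mathsf{P} \subseteq \SIZE(n^c)$ for some $c$, then a separating family exists.
\item If the bits of the permanent of $0/1$ matrices have Boolean formulas of polynomial size, then a strongly separating family exists.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first and third claims, let $f_m$ be the permanent of order $\lfloor\sqrt m\rfloor$, regarded as a polynomial in $m$ variables.
Theorem~\ref{thm:per} gives the required bound on $L(f_m)$.
The permanent of a matrix of nonnegative integers is a $\sharpP$ function, which proves the first claim.

For the third claim we use the standard removal of weights \cite{Val79}.
An integer $\sum_{j<m} \beta_j 2^j$ is the number of source-to-sink paths in an acyclic graph on $O(m)$ vertices, where each edge is either always present or is present exactly when some $\beta_j = 1$.
View the matrix as a weighted directed graph.
Replace each edge by the graph for its weight, and put a loop on every new vertex.
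This preserves the weighted number of cycle covers.
So $f_m(y)$ is the permanent of a matrix of order $O(m^2)$ whose entries are $0$, $1$, or bits of $y$.
The assumed formulas give $B(f_m) \le m^{O(1)}$, and arithmetizing them gives $A(f_m) \le m^{O(1)}$.

For the second claim, assume $c\ge1$ and fix $r\ge 2$.
Let $f_{r,m}$ be $T_{r,q}$ for the largest $q$ with $2^r q^r \le m$, regarded as a polynomial in $m$ variables.
By Lemma~\ref{lem:cube},
\[
L(f_{r,m}) \ge \Omega_r(m^{\alpha_r}), \qquad \text{where } \alpha_r = \frac{\sqrt{2^r/12}}{r}.
\]
On the grid, $f_{r,m}$ has $O_r(m)$ output bits, and each can be computed in time $m^{O_r(1)}$ from the definition.
The language that encodes these bits is in $\mathsf{P}$ and has inputs of length $O(m^2)$.
Hence $B(f_{r,m}) \le O_r(m^{2c+1})$.

For all $m$ beyond a threshold that depends on $r$, we thus have $B(f_{r,m}) \le m^{2c+2}$ and $L(f_{r,m}) \ge m^{\alpha_r-1}$.
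Since $\alpha_r \to \infty$, letting $r$ grow sufficiently slowly with $m$ gives a separating family.
\end{proof}

Theorem~\ref{thm:hsg} and the first two parts of Lemma~\ref{lem:families} give our first main result.

\begin{corollary}\label{cor:winwin}
At least one of the following holds.
\begin{enumerate}
\item For every $\eps\in(0,1)$, the generator $\mathcal{G}_\eps$ hits $\VP$.
\item $\sharpP \not\subseteq \FPpoly$, and $\mathsf{P} \not\subseteq \SIZE(n^c)$ for every $c$.
\end{enumerate}
\end{corollary}

\section{From Tables to Coefficient Vectors}\label{sec:natural}

An algebraically natural proof in the sense of \cite{FSV18,GKSS17} is an efficient test that vanishes on the coefficient vectors of all easy polynomials.
We now extend Theorem~\ref{thm:lift} to such tests.

A \emph{primorial} is a product of the first $t$ primes, for some $t \ge 1$.
By Chebyshev's estimate, the primes dividing a primorial $R$ are $O(\log R)$, and so is the next prime.
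We first encode the $R$-th roots of unity by bit strings, using small circuits of degree less than $R$.

\begin{lemma}\label{lem:encode}
For every primorial $R$, there are $\lambda \le 2\log R$ polynomials $a_0(x),\ldots,a_{\lambda-1}(x) \in \C[x]_{<R}$, each of size $O(\log R)$, that together map the $R$-th roots of unity injectively into $\{0,1\}^\lambda$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $R$-th root of unity, and let $p$ be a prime dividing $R$.
For $x = \zeta^j$, the value $x^{R/p}$ depends only on $j \bmod p$ and determines it.
By interpolation, each of the $\lceil \log p\rceil$ bits of $j \bmod p$ is a polynomial of degree less than $p$ in $x^{R/p}$.
This polynomial has degree less than $R$ in $x$, and it has size $O(p + \log R)$.
The total number of bits is $\sum_p \lceil \log p\rceil \le 2\log R$.
By the Chinese remainder theorem, these bits determine $j \bmod R$.
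\end{proof}

Composing a table with this encoding gives an easy univariate polynomial whose remainder modulo $x^R-1$ is under control.
Its quotient is not, but the remaining layers of a filtration can absorb the quotient.

\begin{theorem}\label{thm:univariate}
There is an absolute constant $c_1$ with the following property.
Let $N\ge 2$, let $P$ be a test of complexity $s$ on $\C[x]_{<N}$, and let $f$ be an admissible polynomial in $m$ variables with $L(f) > (smN)^{c_1}$.
Then $P(F) \neq 0$ for some $F \in \C[x]_{<N}$ with $L(F) \le (A(f)\log N)^{c_1}$.
\end{theorem}

\begin{proof}
Put $K = A(f)\lceil 2\log N\rceil$.
Start with $N_0 = N$ and $Q_0 = 1$.
While $N_j \ge 2K$, let $R_j$ be the largest primorial that is at most $N_j/K$, and set
\[
N_{j+1} = N_j - R_j, \qquad Q_{j+1} = (x^{R_j}-1)\,Q_j .
\]
Since $R_j \ge \Omega(N_j/(K\log N))$, the process stops at some $J \le O(K\log^2 N)$.
We have $\deg Q_j + N_j = N$, so $W_j = Q_j \cdot \C[x]_{<N_j}$ is a subspace of $\C[x]_{<N}$.
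Division by $x^{R_j}-1$ gives
\[
W_j = Q_j\cdot\C[x]_{<R_j} \ \oplus\ W_{j+1}.
\]

We construct polynomials $F_j \in \C[x]_{<N_j}$ of size $K^{O(1)}$, for $j = 0,\ldots,J-1$.
Writing $S_j = \sum_{i<j} Q_i F_i$, we maintain that $P$ is not identically zero on $S_j + W_j$.
This holds for $j=0$.

Suppose it holds for some $j<J$, and write $R = R_j$.
For $v \in \C^R$, let $u_v \in \C[x]_{<R}$ be the polynomial whose values on the $R$-th roots of unity are $v$.
By the direct sum above, we can fix $w \in W_{j+1}$ such that
\[
P'(v) = P(S_j + Q_j u_v + w)
\]
is a nonzero polynomial in $v$.
It is obtained from $P$ by an affine substitution, so it is a test of complexity $s + O(N^2)$.
The encoding of Lemma~\ref{lem:encode} identifies the variables of $P'$ with a subset of $\{0,1\}^\lambda$.
We may thus regard $P'$ as a test in $2^\lambda \le N^2$ variables.

For large $c_1$, Theorem~\ref{thm:lift} applies to $P'$.
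It gives $g$ of size $O(\lambda A(f)^2)$ and degree at most $\lambda A(f) \le K$, with $P'(\tab(g)) \neq 0$.
Let
\[
F_j(x) = g\big(a_0(x),\ldots,a_{\lambda-1}(x)\big).
\]
Then $L(F_j) \le K^{O(1)}$ and $\deg F_j < KR \le N_j$.
Let $v$ be the vector of values of $F_j$ on the $R$-th roots of unity, so that $P'(v) \neq 0$.
The polynomial $F_j - u_v$ is divisible by $x^R-1$, and hence $Q_j F_j - Q_j u_v \in W_{j+1}$.
The point $S_j + Q_j u_v + w$, at which $P$ is nonzero, therefore lies in $S_{j+1} + W_{j+1}$.
This completes the induction.

Finally, choose $F_J \in \C[x]_{<N_J}$ such that $P(F) \neq 0$ for $F = S_J + Q_J F_J$.
Since $N_J < 2K$, we have $L(F_J) \le O(K)$.
Repeated squaring computes all the $Q_j$ with $O(J\log N)$ gates.
Thus $L(F) \le K^{O(1)}$, as required.
\end{proof}

We can now prove our second main result.

\begin{corollary}\label{cor:formulas}
Suppose a strongly separating family exists, as is the case if the permanent of $0/1$ matrices has Boolean formulas of polynomial size.
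Then the following hold for every $\eps>0$.
\begin{enumerate}
\item There is a generator that hits $\VP$ and, for large $n$, has seed length at most $n^\eps$ and outputs of size and degree at most $n^\eps$.
\item The sets $\{F \in \C[x]_{<N} : L(F) \le N^\eps\}$ hit $\VP$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $(f_m)$ be strongly separating, with $A(f_m) \le m^b$ for large $m$, where $b \ge 4$.

For the first claim, put $m = \lfloor n^{\eps/b}\rfloor$, and let $\tilde f$ be the polynomial in the definition of $A(f_m)$.
In Construction~\ref{cons:ki}, replace each variable $y_{e,v}$ by $m$ variables that stand for its bits, and replace $f_m$ by $\tilde f$.
The resulting map has seed length at most $2m^3 \le n^\eps$, and its outputs have size and degree at most $n^\eps$.
Its image contains $\mathcal{K}_{f_m}(y)$ for every seed $y$ with entries in $\{0,\ldots,2^m-1\}$.
Since $L(f_m)$ is superpolynomial in $n$, Lemma~\ref{lem:seed} shows that this map hits $\VP$.

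For the second claim, put $m = \lfloor N^{\eps/(2bc_1)}\rfloor$.
For each fixed $c$ and all large $N$, we have $L(f_m) > (N^c m N)^{c_1}$ and $(A(f_m)\log N)^{c_1} \le N^\eps$.
The claim now follows from Theorem~\ref{thm:univariate}.
\end{proof}

\end{document}
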